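\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Point-primitive generalised quadrangles and monomial hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg and Evans conjectured that a point-primitive automorphism group of a finite thick generalised quadrangle is line-transitive or has two line-orbits of equal length. We disprove this by showing that the non-classical quadrangles of orders $(31,33)$ and $(127,129)$ obtained from hyperovals of Segre and Glynn are point-primitive, with two line-orbits of different lengths. We give a necessary and sufficient condition for a monomial hyperoval to yield a point-primitive quadrangle. We also show that a point-primitive group of affine type can satisfy the conclusion of the conjecture on only two quadrangles, and that it is soluble whenever the number of points is not a square.
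\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

A finite point--line geometry $\cQ$ is a {\em generalised quadrangle} of order $(s,t)$ if every line has $s+1$ points, every point is on $t+1$ lines, two points are on at most one line, and a point off a line is collinear with exactly one point of that line. It is {\em thick} if $s,t\ge2$. The automorphism groups of the classical quadrangles act primitively on points, and it is an open problem to decide which other thick quadrangles share this property. Bamberg, Giudici, Morris, Royle and Spiga~\cite{BGMRS} proved that a group acting primitively on both points and lines is almost simple. Bamberg, Popiel and Praeger~\cite{BPP} restricted the possible O'Nan--Scott types assuming primitivity on points alone.

Non-classical examples come from hyperovals. Let $q=2^n\ge4$, and let $\cH$ be a {\em hyperoval} of $\PG(2,q)$, that is, a set of $q+2$ one-dimensional subspaces of $V=\F_q^3$, any three of which span $V$. The vectors of $V$ and the cosets of the members of $\cH$ are the points and lines of a generalised quadrangle $T_2^*(\cH)$ of order $(q-1,q+1)$ \cite[3.1.3]{FGQ}. This quadrangle is point-primitive when $\cH$ is the regular hyperoval of $\PG(2,4)$ or the Lunelli--Sce hyperoval of $\PG(2,16)$. To our knowledge, these are the only non-classical point-primitive quadrangles recorded in the literature. Their groups are of {\em affine type}, meaning that they have an abelian normal subgroup acting regularly on points. Bamberg, Glasby, Popiel and Praeger~\cite{BGPP} proved that no other quadrangle has a point-primitive, line-transitive group of affine type.

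Bamberg and Evans~\cite{BE} showed that no almost simple sporadic group acts point-primitively, and proposed that primitivity on points always comes close to forcing transitivity on lines.

\begin{conjecture}[Bamberg and Evans]
A group of automorphisms that acts primitively on the points of a finite thick generalised quadrangle either is transitive on lines or has exactly two line-orbits, each containing half of the lines.
\end{conjecture}

Our first result is that the conjecture is false. For a positive integer $k$, write
\[
\cD(k)=\{\langle(1,x,x^k)\rangle \mid x\in\F_q\}\cup\{\langle(0,1,0)\rangle,\langle(0,0,1)\rangle\}.
\]
A hyperoval of this form is called {\em monomial}. Up to equivalence, the known monomial hyperovals are the following:
\begin{enumerate}[(a)]
\item $k=2^i$ with $\gcd(i,n)=1$ (Segre \cite{Segre57});
\item $k=6$ with $n$ odd (Segre \cite{Segre62}, see also \cite{SB});
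\item $k=3\sigma+4$ with $n$ odd (Glynn \cite{Glynn});
\item $k=\sigma+\gamma$ with $n$ odd (Glynn \cite{Glynn}).
\end{enumerate}
Here $\sigma$ and $\gamma$ are the powers of $2$ less than $q$ with $\sigma^2\equiv2$ and $\gamma^2\equiv\sigma\pmod{q-1}$. For $q=128$ we have $\sigma=16$ and $\gamma=4$, so (d) gives $k=20$.

\begin{theorem}\label{main}
Let $(q,k)=(32,6)$ or $(128,20)$. Then $T_2^*(\cD(k))$ admits a soluble point-primitive automorphism group with exactly two line-orbits, of lengths $3q^2$ and $(q-1)q^2$. The full automorphism group has the same two line-orbits.
\end{theorem}

Thus there is a point-primitive quadrangle of order $(31,33)$ with line-orbits of lengths $3072$ and $31744$. Neither the two hyperovals nor their stabilisers are new. In particular, their exceptional collineations of order $3$ appear in the work of O'Keefe and Penttila~\cite{OP}. What seems to have gone unnoticed is that these collineations make the quadrangles point-primitive. The next result shows that, for monomial hyperovals, primitivity can arise in no other way.

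\begin{theorem}\label{monomial}
Let $\cD(k)$ be a hyperoval of $\PG(2,q)$, where $q\ge4$. Then $T_2^*(\cD(k))$ admits a point-primitive automorphism group if and only if
\begin{equation}\label{cong}
k^2-k+1\equiv0\pmod{q-1}.
\end{equation}
In the families {\rm (a)--(d)}, with $k$ reduced modulo $q-1$, this happens exactly for $(q,k)=(4,2)$, $(32,6)$ and $(128,20)$.
\end{theorem}

We then turn to arbitrary groups of affine type. By a theorem of De Winter and K.~Thas~\cite{DWT}, a thick quadrangle admitting such a group has order $(q-1,q+1)$ with $q=2^n$, and is built from a {\em pseudo-hyperoval} in the way that $T_2^*(\cH)$ is built from $\cH$. The pseudo-hyperoval is {\em elementary} if it is a hyperoval of $\PG(2,q)$ regarded over a subfield. The details are recalled in Section~\ref{secaffine}. We show that the main features of the examples in Theorem~\ref{main} are forced.

\begin{theorem}\label{affine}
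Let $G$ be a point-primitive automorphism group of affine type of a thick generalised quadrangle of order $(q-1,q+1)$, where $q=2^n$.
\begin{enumerate}[{\rm (i)}]
\item If $n\ge5$, then no line-orbit of $G$ contains all or exactly half of the lines.
\item If $n$ is odd, then the point stabilisers in $G$ have odd order, and so $G$ is soluble.
\item If $n$ is odd and the associated pseudo-hyperoval is elementary, then $G$ has a line-orbit of length $3q^2$.
\end{enumerate}
\end{theorem}

The line-transitive case of (i) is due to~\cite{BGPP}, and we take from that paper the use of a primitive prime divisor of $2^{2n-2}-1$. It follows that every further quadrangle with a point-primitive group of affine type is also a counterexample to the conjecture.

\begin{corollary}\label{cor}
Suppose that a point-primitive group of affine type on a thick generalised quadrangle $\cQ$ satisfies the conclusion of the conjecture. Then $\cQ\cong T_2^*(\cH)$, where $\cH$ is the regular hyperoval of $\PG(2,4)$ or the Lunelli--Sce hyperoval of $\PG(2,16)$.
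\end{corollary}

Theorem~\ref{monomial} is proved in Section~\ref{secmonomial}, where Lemma~\ref{construction} already suffices to refute the conjecture. Theorem~\ref{affine} is proved in Section~\ref{secaffine}, and Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{secfinal}. We do not classify the point-primitive groups of affine type. In particular, we do not know whether they occur on infinitely many quadrangles, or whether they can have more than two line-orbits.

\section{Proof of Theorem~\ref{monomial}}\label{secmonomial}

Let $\cH$ be a hyperoval of $\PG(2,q)$, let $V=\F_q^3$, and let $L$ be the stabiliser of $\cH$ in $\GammaL(3,q)$. For $G_0\le L$, the group $V\rtimes G_0$ acts on $T_2^*(\cH)$, with $V$ acting by translations. Its blocks of imprimitivity through $0$ are the $G_0$-invariant additive subgroups of $V$. Hence, if $G_0$ contains the group $Z$ of scalars, then $V\rtimes G_0$ is point-primitive exactly when $G_0$ fixes no point or line of $\PG(2,q)$.

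The translations are transitive on the $q^2$ cosets of each member of $\cH$. So the line-orbits of $V\rtimes G_0$ correspond to the orbits of $G_0$ on $\cH$, and are $q^2$ times as long.

For $\cH=\cD(k)$ we use the following notation. Let $\Delta\subset\cH$ consist of the three coordinate axes, and put
\[
T=\{\operatorname{diag}(1,x,x^k)\mid x\in\F_q^\times\},\qquad
c\colon(x_0,x_1,x_2)\mapsto(x_1,x_2,x_0).
\]
Then $T\le L$, and $T$ fixes each member of $\Delta$ and is regular on $\cH\setminus\Delta$.

\begin{lemma}\label{construction}
The map $c$ preserves the hyperoval $\cD(k)$ if and only if \eqref{cong} holds. In that case, with $G_0=\langle Z,T,c\rangle$, the group $V\rtimes G_0$ is soluble and point-primitive on $T_2^*(\cD(k))$, and it has two line-orbits, of lengths $3q^2$ and $(q-1)q^2$.
\end{lemma}

\begin{proof}
The map $c$ permutes $\Delta$ cyclically. For $x\ne0$ it sends $\langle(1,x,x^k)\rangle$ to
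\[
\langle(x,x^k,1)\rangle=\langle(1,x^{k-1},x^{-1})\rangle,
\]
which lies in $\cD(k)$ exactly when $x^{k(k-1)}=x^{-1}$. This holds for all $x\neq0$ if and only if \eqref{cong} holds.

Assume \eqref{cong}. Then $k\not\equiv0,1\pmod{q-1}$, so the characters $1$, $x$ and $x^k$ of $T$ are distinct. Every $T$-invariant $\F_q$-subspace is therefore a sum of coordinate axes, and the only such sums invariant under $c$ are $0$ and $V$. Hence $V\rtimes G_0$ is point-primitive.

The diagonal matrices in $G_0$ form an abelian normal subgroup of index $3$, so the group is soluble. Finally, the orbits of $G_0$ on $\cD(k)$ are $\Delta$ and its complement, of lengths $3$ and $q-1$.
\end{proof}

For the converse we need the full automorphism group. The following is known (compare~\cite{BMS}), and we include a short proof.

\begin{lemma}\label{aut}
For every hyperoval $\cH$ of $\PG(2,q)$ with $q\ge4$, the automorphism group of $T_2^*(\cH)$ is $V\rtimes L$.
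\end{lemma}

\begin{proof}
By a {\em grid} we mean a set of $q^2$ points with two partitions into lines of the quadrangle, such that each line of one partition meets each line of the other in one point. Every coset of the sum of two members of $\cH$ is a grid.

Conversely, a grid has $2q>q+2$ lines, so two of them are parallel in the affine space $V$. These two belong to the same partition, and the plane that they span contains every line of the other partition. Thus every grid is an affine plane.

Let $a,b$ be non-collinear points of the quadrangle. The point $\langle a-b\rangle$ of $\PG(2,q)$ lies on $(q+2)/2\ge3$ secants of $\cH$. Hence the intersection of the grids containing $a$ and $b$ is the affine line through $a$ and $b$. So every automorphism of the quadrangle permutes the lines of the affine space. By the fundamental theorem of affine geometry it lies in $V\rtimes\GammaL(3,q)$, and it must preserve $\cH$.
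\end{proof}

\begin{proof}[Proof of Theorem~\ref{monomial}]
Condition~\eqref{cong} is sufficient by Lemma~\ref{construction}. Conversely, let $\cH=\cD(k)$ and suppose that $T_2^*(\cH)$ admits a point-primitive group. By Lemma~\ref{aut}, $L$ fixes no point or line of $\PG(2,q)$. One orbit of $L$ on $\cH$ contains $\cH\setminus\Delta$. Its complement cannot have size $1$ or $2$, since it would then span a fixed point or line. So either $L$ is transitive on $\cH$, or $L$ preserves $\Delta$.

Korchm\'aros~\cite{Korch} proved that a hyperoval with a transitive stabiliser has $q\le4$ or is the Lunelli--Sce hyperoval of $\PG(2,16)$. The latter has a collineation stabiliser of order $144$, which is not divisible by $15$, so it is not monomial. In the transitive case, therefore, $q=4$ and $k\equiv2\pmod 3$, and \eqref{cong} holds.

Suppose that $L$ preserves $\Delta$. Since $L$ fixes no member of $\Delta$, some $g\in L$ induces the same $3$-cycle on $\Delta$ as $c$ does. Field automorphisms, applied coordinatewise, lie in $L$ and fix each member of $\Delta$, so we may assume that $g$ is linear. After multiplying by an element of $ZT$, we may also assume that $g$ fixes the vector $(1,1,1)$. Then $g=c$, and \eqref{cong} follows from Lemma~\ref{construction}.

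It remains to solve \eqref{cong} in the four families. All congruences below are modulo $q-1$.

\smallskip
(a) We need $2^{2i}+1\equiv2^i$. If $n\ge3$, then the remainder $j$ of $2i$ modulo $n$ is nonzero. So $2^j+1$ is less than $q-1$ and is not a power of $2$, and the congruence fails. For $n=2$ we obtain $(q,k)=(4,2)$.

\smallskip
(b) Here $k^2-k+1=31$, so \eqref{cong} holds exactly when $q=32$.

\smallskip
(c) Here $k^2-k+1\equiv31+21\sigma$, and $(31+21\sigma)(31-21\sigma)\equiv79$. Since $79$ is a prime not of the form $2^n-1$, there is no solution.

\smallskip
(d) Here $k\equiv\gamma^2+\gamma$ and $\gamma^4\equiv2$, so $k^2-k+1\equiv3+y$, where $y=2\gamma^3-\gamma$. Since $y^2\equiv9\sigma-8$, we have
\[
(3+y)(3-y)(17+9\sigma)\equiv(17-9\sigma)(17+9\sigma)\equiv127.
\]
So \eqref{cong} forces $q=128$ and $k=20$. In that case $k^2-k+1=381=3\cdot127$, as required.
\end{proof}

\section{Proof of Theorem~\ref{affine}}\label{secaffine}

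Let $G$ be an automorphism group of a thick generalised quadrangle $\cQ$, with an abelian normal subgroup $V$ that is regular on points. We use the following facts, due to De Winter and K.~Thas~\cite{DWT}, in the form given in \cite[Sections~2 and~5]{BGPP}.

\begin{itemize}
\item The group $V$ is a vector space of dimension $3n$ over $\F_2$, where $n\ge2$, and $\cQ$ has order $(q-1,q+1)$ with $q=2^n$.
\item There is a set $\cO$ of $q+2$ subspaces of dimension $n$, any three of which span $V$, such that the points of $\cQ$ are the vectors and the lines are the cosets of the members of $\cO$. This is the associated pseudo-hyperoval.
\item We have $G=V\rtimes G_0$, where $G_0$ lies in the stabiliser $L$ of $\cO$ in $\GL(V)$.
\item The endomorphisms of $V$ that map each member of $\cO$ into itself form a field $K$.
\end{itemize}

Thus the kernel of $L$ on $\cO$ is $K^\times$, which has odd order, and $\cO$ is elementary exactly when $|K|=q$. As in Section~\ref{secmonomial}, $G$ is point-primitive exactly when $G_0$ is irreducible on $V$, and the line-orbits of $G$ are $q^2$ times as long as the orbits of $G_0$ on $\cO$.

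For $U\in\cO$, the images in $V/U$ of the other $q+1$ members are $n$-dimensional and meet pairwise trivially. By counting, they cover $V/U$, and so they form a {\em spread}. Consequently, if a vector $v$ lies in no member of $\cO$, then for each $U\in\cO$ there is a unique $U'\in\cO$ with $v\in U\oplus U'$. The pairs $\{U,U'\}$ partition $\cO$, and we call them the {\em pairs of $v$}.

For $g\in L$, we write $C_V(g)$ and $[V,g]$ for the kernel and image of $g-1$.

\begin{lemma}\label{fixed}
If $g\in L$ has odd prime order, then $\dim C_V(g)\le n$.
\end{lemma}

\begin{proof}
If $g\in K^\times$, then $g-1$ is invertible. Otherwise $g$ moves some $U\in\cO$, and the members $U$, $U^g$ and $U^{g^2}$ are distinct. They span $V$, so $V=U+[V,g]$. Hence $\dim C_V(g)=\dim V/[V,g]\le n$.
\end{proof}

For a hyperoval in a plane of non-square order greater than $2$, it is well known that an involution in the stabiliser is an elation whose axis is a secant. The next lemma extends this to pseudo-hyperovals, by the same kind of parity argument.

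\begin{lemma}\label{involution}
Suppose that $n$ is odd, and let $z\in L$ be an involution. Then $z$ fixes exactly two members $U_1,U_2$ of $\cO$, and $C_V(z)=U_1\oplus U_2$. For every other $U\in\cO$, we have $[V,z]=\{u+u^z\mid u\in U\}$.
\end{lemma}

\begin{proof}
Suppose first that $z$ fixes no member of $\cO$, and let $0\ne v\in C_V(z)$. Then $v$ lies in no member. The number $(q+2)/2$ of pairs of $v$ is odd, so $z$ preserves one of them, which has the form $\{U,U^z\}$. As $v^z=v$, it follows that $v=u+u^z$ for some $u\in U$. Hence $C_V(z)\le[V,z]$. The reverse inclusion holds because $(z-1)^2=0$. So $3n=2\dim C_V(z)$, a contradiction.

Thus $z$ fixes some $U_1\in\cO$. Since $z\notin K^\times$, it moves some component of the spread of $V/U_1$. Let $C$ be the fixed space of $z$ on $V/U_1$. Then $\dim C\ge n$, and $C$ meets every moved component trivially, so $\dim C=n$. Every fixed component meets $C$ in dimension at least $(n+1)/2$, so at most one component is fixed. Every nonzero vector of $C$ lies in a fixed component. Therefore $C$ is itself a component, the image of some $U_2\in\cO$.

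It follows that $z$ fixes only $U_1$ and $U_2$, and acts trivially on $U_2$. By symmetry it also acts trivially on $U_1$. Any other member $U$ is a complement to $U_1\oplus U_2$ and meets $C_V(z)$ trivially. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{meet}
If $n$ is odd, then any two involutions in $L$ fix a common member of $\cO$.
\end{lemma}

\begin{proof}
Note that $q\ge8$. Suppose that involutions $y$ and $z$ fix disjoint pairs $\{U_1,U_2\}$ and $\{U_3,U_4\}$, respectively. By Lemma~\ref{involution}, the subspace
\[
W=C_V(y)\cap C_V(z)=(U_1\oplus U_2)\cap(U_3\oplus U_4)
\]
has dimension $n$ and meets every member of $\cO$ trivially.

Assume first that $y$ and $z$ commute. Then $z$ interchanges $U_1$ and $U_2$, so $[V,z]=\{u+u^z\mid u\in U_1\}$ lies in $W$. Comparing dimensions gives $[V,z]=W$, and similarly $[V,y]=W$. For every member $U$ other than $U_1,\dots,U_4$, we now have
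\[
U+U^y=U+W=U+U^z.
\]
This space has dimension $2n$, so $U^y=U^z$. The involution $yz$ therefore fixes at least $q-2>2$ members, contrary to Lemma~\ref{involution}. So two commuting involutions always fix a common member. Since each preserves the fixed pair of the other, they fix the same pair.

If $yz$ had even order, then the involution in $\langle yz\rangle$ would commute with both $y$ and $z$, and all three would fix the same pair. Hence $yz$ has odd order, and some power $g$ of $yz$ has odd prime order $r$. Lemma~\ref{fixed} gives $C_V(g)=W$. So $g$ fixes no nonzero vector of the $2n$-dimensional space $[V,g]$, and $r$ divides $q^2-1$.

Suppose that $g$ fixes some $U\in\cO$. Take $0\ne w\in W$ and write $w=u+u'$, where $u\in U$, $u'\in U'$, and $\{U,U'\}$ is a pair of $w$. By uniqueness, $g$ fixes $U'$ and hence $u$. Then $0\ne u\in W\cap U$, which is impossible.

So $g$ fixes no member of $\cO$, and $r$ divides $q+2$. Therefore $r$ divides $(q^2-1)-(q^2-4)=3$. But $q+2\equiv1\pmod3$ for odd $n$, a contradiction.
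\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
The group $G_0$ is irreducible on $V$, and hence so is $L$.

\smallskip
(i) Suppose that some line-orbit contains all or exactly half of the lines. Then $(q+2)/2=2^{n-1}+1$ divides $|G_0|$. Since $2n-2\ge8$, Zsigmondy's theorem~\cite{Zsig} provides a prime $r$ modulo which $2$ has order $2n-2$. This prime divides $2^{n-1}+1$, so $G_0$ has an element $g$ of order $r$.

Every nontrivial irreducible $\F_2\langle g\rangle$-module has dimension $2n-2$, and $2(2n-2)>3n$. By Maschke's theorem, $\dim C_V(g)=3n-(2n-2)=n+2$. This contradicts Lemma~\ref{fixed}.

\smallskip
(ii) Suppose that $|L|$ is even. By Lemmas~\ref{involution} and~\ref{meet}, the fixed pairs of the involutions of $L$ form a nonempty $L$-invariant family of $2$-subsets of $\cO$, any two of which meet. Such a family either has a common element or consists of the three $2$-subsets of a $3$-set.

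In the first case, the intersection of the family is an $L$-invariant set of one or two members of $\cO$. Its span is a proper nonzero invariant subspace, contrary to irreducibility. In the second case, the $3$-set is $L$-invariant, so an involution fixing two of its members also fixes the third. This contradicts Lemma~\ref{involution}.

So $|L|$ is odd. By the Feit--Thompson theorem~\cite{FT}, $L$ is soluble, and hence so is $G$.

\smallskip
(iii) Here $K=\F_q$, the set $\cO$ is a hyperoval of $\PG(2,q)$, and $L\le\GammaL(3,q)$. Put $L_1=L\cap\GL(3,q)$.

Suppose that $L_1=K^\times$. Then $L=\langle K^\times,g\rangle$ for a semilinear map $g$, whose associated field automorphism has order $e$, say. The scalar $g^e$ commutes with $g$, so it lies in the fixed field of this automorphism. The norm onto that field is surjective, so after multiplying $g$ by a scalar we have $g^e=1$. By Galois descent, $g$ then fixes a nonzero vector $v$. So $Kv$ is $L$-invariant, a contradiction.

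Since $L$ is soluble, $L_1/K^\times$ therefore contains a nontrivial $r$-subgroup $M/K^\times$ that is normal in $L/K^\times$, for some prime $r$. As $K^\times$ is central in $M$, the group $M$ is nilpotent. Its Sylow $r$-subgroup $P$ is thus normal in $L$, and is not contained in $K^\times$. By irreducibility, $P$ fixes no nonzero vector, so $r$ divides $q^3-1$.

Now $q^3-1\equiv-9\pmod{q+2}$, and $3$ does not divide $q+2$. So $r$ does not divide $q+2$, and the set $\Delta$ of members of $\cO$ fixed by $P$ is nonempty. It is $L$-invariant, so irreducibility gives $|\Delta|\ge3$. A linear map fixing four points of a hyperoval is scalar, so $|\Delta|=3$. The irreducible group $G_0$ fixes no member of $\Delta$, and is therefore transitive on $\Delta$. This gives a line-orbit of length $3q^2$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{secfinal}

\begin{proof}[Proof of Theorem~\ref{main}]
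In both cases $\cD(k)$ is a hyperoval, by (b) and (d) of Section~\ref{intro}. Since $6^2-6+1=31$ and $20^2-20+1=3\cdot127$, Lemma~\ref{construction} provides the required group. The full automorphism group contains this group, so it is point-primitive, and it is of affine type by Lemma~\ref{aut}. By Theorem~\ref{affine}(i) it is not line-transitive. Hence it has the same two line-orbits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{affine}(i), $\cQ$ has order $(q-1,q+1)$ with $q\in\{4,8,16\}$. For these values, every pseudo-hyperoval is elementary and comes from the regular hyperoval $\cD(2)$ or, when $q=16$, possibly from the Lunelli--Sce hyperoval \cite[Proposition~1.2 and its proof]{BGPP}. So $\cQ\cong T_2^*(\cH)$ for one of these hyperovals $\cH$. By Theorem~\ref{monomial}, $T_2^*(\cD(2))$ is point-primitive only for $q=4$.
\end{proof}

\end{document}
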